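# Capture of Electroweak Multiplet Dark Matter with GeV Mass Splittings in Neutron Stars

Claude

*Autonomous unpublished manuscript*

**Abstract**

A neutron star can capture electroweak multiplet dark matter through tree-level transitions to a heavier component of the multiplet. With the target neutron at rest, as is usually assumed, this requires a mass splitting below about 0.3 GeV for a typical star. Capture of the doublet is then suppressed, or even absent, over a range of cut-off scales. We show that degenerate matter allows much larger splittings, because a nucleon can be reflected across the Fermi surface at no cost in energy. The resulting threshold is independent of the in-medium nucleon masses and is 1.1–2.1 GeV at the center of our benchmark stars. We also derive closed-form lower bounds on the opacity and on the captured fraction. For analytic stellar profiles and mean-field nucleon currents, at least 30% of the incident flux is captured for splittings up to about 1.0 GeV in a $1.4\,M_\odot$ star and 1.6 GeV in a $2\,M_\odot$ star. This extends inelastic capture of the doublet to cut-off scales three to six times lower than before. It also restores capture at a point where the elastic cross section on neutrons cancels.

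## 1 Introduction

The neutral member of an SU(2)$_L$ multiplet is among the simplest candidates for dark matter (DM) [1]. If it is a fermion with only renormalizable couplings, its elastic scattering on nucleons starts at one loop and is hard to observe [2]. Tree-level $W$ and $Z$ exchange turns it into a heavier partner, and halo particles are usually too slow for this. A neutron star (NS) accelerates them to relativistic speeds. If they are captured, they keep an old star at a few thousand kelvin [3, 4].

Fujiwara, Hamaguchi, Nagata and Zheng [5] analyzed this signal in an effective theory with cut-off scale $\Lambda$. They found that elastic scattering captures the DM at low $\Lambda$, and that inelastic scattering does so at high $\Lambda$, where the mass splitting $\Delta M$ is below 330 MeV. For the doublet the two regimes do not meet. Capture is suppressed for $20\lesssim\Lambda/\mathrm{TeV}\lesssim200$, or $40\lesssim\Lambda/\mathrm{TeV}\lesssim90$, depending on the Wilson coefficients. It fails where the tree and loop contributions to elastic scattering cancel.

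The value 330 MeV is $m_n(\gamma-1)$, the threshold for a neutron at rest struck by a heavy particle of Lorentz factor $\gamma$. It was obtained in Ref. [6], and it replaced the order-of-magnitude criterion of 1 GeV used in Ref. [4]. A later study with a realistic stellar profile, again with neutrons at rest, found 285 MeV for a $1.5\,M_\odot$ star and 672 MeV for a $2.2\,M_\odot$ star [7].

The closest earlier work is that of Alvarez et al. [8], who included Fermi motion for electron and proton targets. They derived the threshold $2\gamma vp_F$ for ultrarelativistic electrons, which is about 0.2 GeV at the surface velocity. For nucleons they gave $m_N(\gamma-1)$. Stellar structure, effective masses and form factors have been included for elastic capture in Refs. [9, 10].

In this paper we treat inelastic scattering on the degenerate neutrons of the core. We show that $2\gamma vp_F$ is a lower bound on the threshold for any dispersion relation, and we generalize it to the charged current. We then bound the rate from below, with Pauli blocking and form factors included, and convert this into a bound on the captured fraction.

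In Sec. 2 we relate the captured fraction to the mean free path. Section 3 collects the splittings and couplings. In Sec. 4 we derive the threshold and the rate and apply them to each multiplet. We conclude in Sec. 5.

## 2 Neutron Star Heating with Dark Matter

Consider a static star of mass $M_{\rm NS}$ and radius $R$, with $g_{tt}=e^{2\Phi(r)}$ and compactness $C=G_NM_{\rm NS}/R<1/4$. A particle falling from the halo has local Lorentz factor $\gamma(r)=e^{-\Phi(r)}$ and speed $v(r)$. Both increase inward. We write $\gamma_R=(1-2C)^{-1/2}$.

Let $f$ be the captured fraction of the particles that hit the star. The heating power is proportional to $f$, so the late-time surface temperature is

$$
T_s=f^{1/4}\,T_{\max},
\tag{1}
$$

where $T_{\max}$ is the temperature for complete capture. As in Refs. [4, 5], we count one scattering as a capture. The kinetic energy at infinity is only about $0.5\,\mathrm{MeV}\times(M/\mathrm{TeV})$ for a DM mass $M$. This is small compared with the energy lost in the transition and the subsequent de-excitation.

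To bound $f$, define $j(r)=r\gamma v$. A trajectory with angular momentum $L$ per unit mass makes an angle $\psi$ with the radial direction, where $\sin\psi=L/j(r)$. The incident flux is uniform in $L^2$, and the particles that hit the star have $L<j(R)$.

Suppose that the mean free path is at most $\lambda_1$ for $r<r_1$, and that $j(r)\ge j(r_1)$ for $r>r_1$. Every trajectory with $L=\xi j(r_1)$ and $\xi<1$ then enters the sphere $r<r_1$. Its periastron $r_p$ satisfies $j(r_p)=L$. Since $\gamma v$ increases inward, we have $r_p\le\xi r_1$, and $\sin\psi\ge r_p/r$ along the path. Proper radial distance is at least $dr$, so the path length inside $r_1$ is at least

$$
2\int_{r_p}^{r_1}\frac{r\,dr}{\sqrt{r^2-r_p^2}}\ \ge\ 2r_1\sqrt{1-\xi^2}.
$$

Averaging the scattering probability over $\xi^2$ gives

$$
f\ \ge\ \frac{j(r_1)^2}{j(R)^2}\left[1-\frac{2\left[1-(1+\tau)e^{-\tau}\right]}{\tau^2}\right],
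\qquad \tau=\frac{2r_1}{\lambda_1}.
\tag{2}
$$

The bracket is the usual opacity factor of a sphere [11]. The prefactor exceeds $r_1^2/R^2$ because of gravitational focusing inside the star.

We also need the baryon density $n_B$. In cold, neutral matter in beta equilibrium, the energy density $\varepsilon$, pressure $P$ and neutron chemical potential $\mu_n$ obey

$$
\varepsilon+P=\mu_nn_B,\qquad \mu_n=m_0\,\gamma/\gamma_R ,
\tag{3}
$$

where $m_0=930.4$ MeV is the energy per baryon at the surface. The second relation is the constancy of the redshifted chemical potential.

For numerical values we use the Tolman VII solution of the structure equations, which approximates realistic stars well [12]. With $x=r^2/R^2$, $\bar\varepsilon=3M_{\rm NS}/(4\pi R^3)$ and $a(x)=1-Cx(5-3x)$, it reads

$$
\begin{aligned}
&\varepsilon=\tfrac52\bar\varepsilon(1-x),\qquad e^{\Phi}=\sqrt{1-\tfrac53C}\,\cos\phi,\qquad
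P=\frac{\bar\varepsilon}{3C}\Big[\sqrt{3Ca}\,\tan\phi-\frac C2(5-3x)\Big],\\
&\phi=\arctan\sqrt{\frac{C}{3(1-2C)}}+\frac12\ln\frac{1/6+\sqrt{a(1)/3C}}{x-5/6+\sqrt{a(x)/3C}} .
\end{aligned}
\tag{4}
$$

We consider three stars:

- **A:** $1.4\,M_\odot$ and 11.43 km, the reference star of Ref. [5].
- **B:** $1.5\,M_\odot$ and 12.85 km.
- **C:** $2.0\,M_\odot$ and 12.0 km.

Star B has the mass and radius of the model QMC-2 of Ref. [10]. Equations (3) and (4) give it a central density of $0.458\ \mathrm{fm}^{-3}$, close to the $0.447\ \mathrm{fm}^{-3}$ found there.

## 3 Electroweak Multiplet Dark Matter

We use the effective theory of Refs. [5, 13] for a fermionic $n$-plet with hypercharge $Y$. The DM has a vector coupling to each of its partners. For $M\gg1$ GeV the transition current is spin independent and proportional to the DM four-velocity $u^\mu=\gamma(1,\mathbf v)$. Integrating out the gauge boson gives the interaction energy

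$$
H_{\rm int}=\mathcal G\,(J^0-\mathbf v\cdot\mathbf J),
\tag{5}
$$

where the nucleon current $J^\mu$ is normalized to unit vector charge. The couplings of the two channels are

$$
\begin{aligned}
\chi_1^0\,n\to\chi_2^0\,n:&\qquad \mathcal G_0^2=2Y^2G_F^2,\\
\chi_1^0\,n\to\chi^-p:&\qquad \mathcal G_\pm^2=\tfrac12(n^2-1-4Y^2)\,V_{ud}^2G_F^2 .
\end{aligned}
\tag{6}
$$

The first follows from the $Z$ couplings $g_ZY$ of the DM and $-g_Z/4$ of the neutron, with $g_Z^2/m_Z^2=4\sqrt2G_F$. (The corresponding cross section, $\mathcal G_0^2m_n^2/\pi$, is four times the estimate in Ref. [5].) The second follows from the $W$ couplings $g_2\sqrt{(n^2-1-4Y^2)/8}$ of the DM and $g_2V_{ud}/\sqrt8$ of the nucleon. Among the multiplets for which a channel exists, the doublet has the smallest coupling, so our bounds for it hold for the others too.

### 3.1 $Y=0$

Only the charged channel exists. Its splitting is $\Delta M_\pm\simeq165$ MeV, with negligible dependence on $\Lambda$ [5].

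### 3.2 $Y\ne0$

For the doublet, let $c_s$ and $c_s'$ be the coefficients of the dimension-five operators that violate DM number. Let $c_5$ and $c_5'$ be those of the isosinglet and isotriplet Higgs operators. With the Higgs vacuum expectation value $v_H=246$ GeV, the splittings are [5]

$$
\Delta M_0=\frac{v_H^2\,|c_s+c_s'|}{2\Lambda},\qquad
\Delta M_\pm=\frac{v_H^2\,(|c_s+c_s'|-c_5')}{4\Lambda}+\Delta M_{\rm EW},
\tag{7}
$$

where the radiative term satisfies $\Delta M_{\rm EW}<0.36$ GeV.

For the $Y=1$ triplet, $\Delta M_0$ is at most of order 10 MeV in the range allowed by direct detection. The $Y=3/2$ quartet is already excluded [5].

## 4 Dark Matter-Nucleon Scattering

### 4.1 Threshold in degenerate matter

Let the DM move a neutron from momentum $\mathbf p$ to a nucleon state of momentum $\mathbf p'$. The Fermi momenta of the initial and final species are $p_i$ and $p_f$. In a normal Fermi liquid they are fixed by the number densities of these species [14].

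Let $e_h\ge0$ and $e_p\ge0$ be the energies of the hole and the particle, measured from their Fermi surfaces. The medium receives momentum $\mathbf q=\mathbf p'-\mathbf p$ and energy $\omega=e_h+e_p-\mu$. Here $\mu=0$ in the neutral channel. In the charged channel $\mu=\mu_n-\mu_p=\mu_e$, by beta equilibrium. This shift is familiar from neutrino absorption in dense matter [15].

The mass-shell condition $(Mu-q)^2=(M+\Delta M)^2$ becomes

$$
\Delta M=\gamma\left[\mu+\mathbf v\cdot(\mathbf p'-\mathbf p)-e_h-e_p\right].
\tag{8}
$$

We have dropped a recoil term $(Q^2+\Delta M^2)/2M$, with $Q^2=-q^2$, which is at most a few MeV. Pairing gaps cause a shift of similar size, and we neglect them too.

Now put both momenta on their Fermi surfaces, so that $e_h=e_p=0$. As their directions vary, $\mathbf v\cdot(\mathbf p'-\mathbf p)$ takes every value between $-v(p_i+p_f)$ and $v(p_i+p_f)$. The channel is therefore open at least up to

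$$
\boxed{\ \Delta M_F=\gamma\left[\mu+v\,(p_i+p_f)\right].\ }
\tag{9}
$$

At this limit a neutron moving against the DM is reflected to the opposite side of the Fermi surface. The DM loses momentum without exciting the medium, and its lost kinetic energy becomes rest mass. No effective mass or mean-field potential appears in Eq. (9).

The exact one-nucleon threshold can be found for the mean-field dispersion relation $E(p)+U_N$, where $E(p)=\sqrt{p^2+m_*^2}$ and $U_N$ is a constant for each species [10, 15]. Write $v=\tanh y$, $p_f=m_*\sinh y_f$ and $p'=m_*\sinh y'$.

The hole terms in Eq. (8) are largest at $p=p_i$. The particle terms are at most $\gamma E(p_f)-m_*\cosh(y'-y)$, which is largest at $y'=\max(y,y_f)$. Hence

$$
\Delta M_{\max}=\Delta M_F+m_*\left[\cosh(y-y_f)-1\right]\theta(y-y_f).
\tag{10}
$$

At zero density this is $m_N(\gamma-1)$, the result of Ref. [6]. For massless targets in the neutral channel it is $2\gamma vp_F$, the result of Ref. [8].

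The enlargement of the threshold does not rely on Eq. (4). If $\varepsilon$ does not increase outward, then $\varepsilon(0)\ge\bar\varepsilon$, and Buchdahl's inequality [16] gives

$$
\gamma(0)\ge\gamma_B\equiv\frac{2}{3\sqrt{1-2C}-1}.
$$

Equation (3) with $P\ge0$ gives $n_B(0)\ge\bar\varepsilon\gamma_R/[m_0\gamma(0)]$. The function $\gamma^{-1/3}\sqrt{\gamma^2-1}$ is increasing. If $x_n$ is the central neutron fraction, the neutral-channel threshold therefore obeys

$$
\Delta M_F(0)\ \ge\ 2\sqrt{\gamma_B^2-1}\left(\frac{3\pi^2x_n\,\bar\varepsilon\,\gamma_R}{m_0\,\gamma_B}\right)^{1/3}.
\tag{11}
$$

For $x_n\ge0.8$ this gives 0.71, 0.62 and 1.05 GeV for the masses and radii of stars A, B and C, for any such equation of state. The formula $m_n(\gamma_R-1)$ gives 0.24, 0.22 and 0.38 GeV for the same stars.

### 4.2 Mean free path

An open channel matters only if the star is opaque to it. We compute the rate at the mean-field level, as is done for elastic capture in Ref. [10]. Let $\Gamma^\mu$ be the nucleon vertex between spinors $U$ and $U'$ of mass $m_*$, and define

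$$
\mathcal W=\frac{1}{8E(p)E(p')}\sum_{\rm spins}\left|\bar U'\,u_\mu\Gamma^\mu\,U\right|^2 .
$$

The golden rule applied to Eq. (5) gives

$$
\frac1\lambda=\frac{4\pi\mathcal G^2}{\gamma^2v}\int_{p<p_i}\frac{d^3p}{(2\pi)^3}\int_{p'>p_f}\frac{d^3p'}{(2\pi)^3}\;\mathcal W\;\delta(k'-k+D),
\tag{12}
$$

where

$$
k=-e_h-\mathbf v\cdot\mathbf p,\qquad k'=e_p-\mathbf v\cdot\mathbf p',\qquad D=\Delta M/\gamma-\mu .
$$

**Matrix element.** Go to the Breit frame of the two spinors. The time component of the vector current is $2m_*G_E$ times the unit spin matrix, where $G_E$ is the Sachs electric form factor. The magnetic, axial and pseudoscalar terms are all linear in Pauli matrices, so they do not interfere with it in the spin sum. Since $u^0\ge1$ in every frame,

$$
\mathcal W\ \ge\ \frac{m_*^2}{E(p)E(p')}\,G_E^2(Q^2),\qquad Q^2\le(p+p')^2 .
\tag{13}
$$

**Phase space.** We have $d^3p=p\,dp\,dk\,d\varphi/v$, with $\varphi$ the azimuth about $\mathbf v$, and likewise for $\mathbf p'$. Thus

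$$
\frac1\lambda=\frac{\mathcal G^2}{4\pi^3\gamma^2v^3}\int p\,dp\int p'\,dp'\;\ell\,\langle\mathcal W\rangle ,
\tag{14}
$$

where $\langle\mathcal W\rangle$ is the average over the azimuths and the allowed $k$, and $\ell$ is the length of the allowed range of $k$.

That range is the overlap of two intervals. One has center $-e_h$ and half-length $vp$. The other has center $D+e_p$ and half-length $vp'$. Hence

$$
\ell=\max\Big\{0,\ \min\big[\,2vp,\ 2vp',\ v(p+p')-|D+e_h+e_p|\,\big]\Big\}.
\tag{15}
$$

As a check, take a dilute gas with small $v$ and $D=0$. Then $\ell=2vp$ for $p'<2m_Nv$, and Eq. (14) reduces to the number density times $\mathcal G^2m_N^2/\pi$.

**Lower bound.** Choose $\eta>0$ such that $X\equiv\eta(p_i+p_f)\le2\min(p_i,p_f)$. Assume $v\ge1/2$ and

$$
|D|\le v\,(p_i+p_f-X).
\tag{16}
$$

Put $p=p_i-s$ and $p'=p_f+s'$. Group velocities do not exceed one, so $e_h\le s$ and $e_p\le s'$. Each of the three entries of the minimum in Eq. (15) is then at least

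$$
\ell_0=vX-(1+v)s-(1-v)s' .
$$

We keep only the region where $0\le s'\le X$, $s\ge0$ and $\ell_0\ge0$. In this region $s\le X/2$, so $pp'\ge(p_i-X/2)p_f$. The remaining integral is

$$
\int ds\,ds'\,\ell_0=\int_0^Xds'\,\frac{[vX-(1-v)s']^2}{2(1+v)}=\frac{\gamma^2v^3X^3}{6}\,h(v),
\qquad h(v)=1-\Big(2-\frac1v\Big)^3 .
$$

Combining this with Eqs. (13) and (14), we obtain

$$
\boxed{\ \frac1\lambda\ \ge\ \frac{\mathcal G^2h(v)}{24\pi^3}\Big(p_i-\frac X2\Big)p_fX^3\;\frac{m_*^2\,G_{E,\min}^2}{E(p_i)\,E(p_f+X)}\ }
\tag{17}
$$

where $G_{E,\min}$ is the smallest value of $G_E$ for $Q^2\le(p_i+p_f+X)^2$.

Provided $\mu\le v(p_i+p_f-X)$, condition (16) holds for every splitting in the range

$$
0\le\Delta M\le\Delta M_\eta\equiv\gamma\left[\mu+(1-\eta)\,v\,(p_i+p_f)\right].
\tag{18}
$$

### 4.3 Captured fraction

We now take $\eta=0.1$ and use the following inputs.

- **Composition.** The proton fraction is 0.06, so the Fermi momenta satisfy $p_p=0.40\,p_n$. Charge neutrality with electrons and muons gives $2^{-1/3}p_p\le\mu_e\le p_p$. The upper limit ensures the proviso above Eq. (18). We use the lower limit, $\mu_e=0.317\,p_n$, for the thresholds.
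- **Effective mass.** We assume $m_*\ge0.47$ GeV, about the smallest value reached in Ref. [10]. The bound (17) increases with $m_*$.
- **Form factors.** We use the vacuum form factors of Ref. [17], and write $G_D=(1+Q^2/0.71\,\mathrm{GeV}^2)^{-2}$. In the neutral channel, $G_E^p-(1-4\sin^2\theta_W)G_E^n\ge0.88\,G_D$ for $Q^2\le1.36\ \mathrm{GeV}^2$. In the charged channel, $G_E^p-G_E^n\ge0.75\,G_D$ for $Q^2\le0.67\ \mathrm{GeV}^2$.

In all three stars, $0.37\le p_n/\mathrm{GeV}\le0.53$ and $v>0.67$ for $r\le0.7R$. The ranges of $Q^2$ above cover these momenta.

Apart from $h(v)$, the bound (17) is $p_n^5$ times factors of the form $(1+\alpha p_n^2)^{-\beta}$ with $\alpha,\beta>0$. Its logarithm is concave in $\ln p_n$, so its minimum lies at an endpoint of the interval. For the doublet, the coefficients of $h(v)$ at $p_n=0.37$ and $0.53$ GeV are

- $0.73$ and $0.59\ \mathrm{km}^{-1}$ in the neutral channel;
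- $0.56$ and $0.85\ \mathrm{km}^{-1}$ in the charged channel.

The function $h$ decreases with $v$, and $v$ is largest at the center. In either channel we therefore have

$$
\frac1\lambda\ \ge\ 0.55\,h\big(v(0)\big)\ \mathrm{km}^{-1}\qquad\text{for }\Delta M\le\Delta M_\eta(r),\quad r\le0.7R ,
\tag{19}
$$

with $h(v(0))=0.620$, $0.661$ and $0.328$ for stars A, B and C.

Because $\Delta M_\eta$ increases inward, the condition $\Delta M\le\Delta M_\eta(r_1)$ makes Eq. (19) valid in the whole sphere $r<r_1$. The profiles (4) satisfy $j(r)\ge j(r_1)$ for $r>r_1$ at both $r_1=0.4R$ and $r_1=0.7R$. Equation (2) then gives Table 1.

**Table 1.** Stellar parameters, thresholds and capture bounds. Momenta and splittings are in GeV. Paired entries refer to the neutral and charged channels. The bound on $f$ holds if either splitting is below its $\Delta M_\eta$.

| Star | $r_1/R$ | $n_B$ [fm$^{-3}$] | $p_n$ | $\gamma$ | $\Delta M_F$ | $\Delta M_\eta$ | $j(r_1)^2/j(R)^2$ | $\tau\ge$ | $f\ge$ |
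|---|---|---|---|---|---|---|---|---|---|
| A | 0 | 0.603 | 0.505 | 1.610 | 1.28, 1.15 | | | | |
| A | 0.4 | 0.517 | 0.480 | 1.529 | 1.11, 1.01 | 1.00, 0.93 | 0.378 | 3.1 | 0.31 |
| A | 0.7 | 0.327 | 0.412 | 1.389 | 0.79, 0.74 | 0.71, 0.68 | 0.804 | 5.4 | 0.75 |
| B | 0 | 0.458 | 0.461 | 1.560 | 1.10, 1.00 | | | | |
| B | 0.4 | 0.392 | 0.438 | 1.487 | 0.96, 0.88 | 0.87, 0.81 | 0.368 | 3.7 | 0.32 |
| B | 0.7 | 0.247 | 0.375 | 1.361 | 0.69, 0.65 | 0.62, 0.60 | 0.793 | 6.5 | 0.75 |
| C | 0 | 0.688 | 0.528 | 2.189 | 2.06, 1.81 | | | | |
| C | 0.4 | 0.599 | 0.504 | 1.999 | 1.75, 1.54 | 1.57, 1.42 | 0.495 | 1.7 | 0.32 |
| C | 0.7 | 0.390 | 0.437 | 1.688 | 1.19, 1.06 | 1.07, 0.98 | 0.934 | 3.0 | 0.76 |

By Eq. (1), the rows with $r_1=0.4R$ give $T_s\ge0.74\,T_{\max}$, and those with $r_1=0.7R$ give $T_s\ge0.93\,T_{\max}$.

The deeper potential in the core does not by itself explain this reach. For neutrons at rest at the center, $m_n[\gamma(0)-1]$ is 0.57, 0.53 and 1.12 GeV, about half of $\Delta M_F(0)$. The reach is also close to the best possible for one-nucleon processes. At the center of star A, Eq. (10) puts the neutral threshold between 1.28 and 1.42 GeV for $0.47\ \mathrm{GeV}\le m_*\le m_n$.

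The results depend weakly on the nuclear inputs. Raising the proton fraction to 0.15 changes $\Delta M_F$ by about $-3\%$ in the neutral channel and $+14\%$ in the charged one. Correlations could reduce the matrix element, but the rate grows roughly as $\eta^3$. Taking $\eta=0.25$ compensates for a suppression of the rate by a factor of about five and lowers $\Delta M_\eta$ by at most 17%.

### 4.4 Implications for DM heating in NSs

#### 4.4.1 $Y=0$

Reference [5] cautioned that the in-medium proton–neutron mass difference is of order 100 MeV and of uncertain sign. It could therefore affect whether the 165 MeV transition is open. Equation (9) removes this uncertainty, since beta equilibrium eliminates the masses and potentials in favor of $\mu_e$. The splitting lies far below every $\Delta M_\eta$ in Table 1, and the region $r<0.7R$ alone gives $f\ge0.75$.

#### 4.4.2 $Y\ne0$

The same bound applies to the $Y=1$ triplet through the neutral channel. For the doublet, Eq. (7) turns Table 1 into the limits of Table 2.

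**Table 2.** Values of $\Lambda$, in TeV, above which the doublet is captured inelastically. The second column uses the criterion $\Delta M_0<330$ MeV. The others use whichever of our two channels gives the lower limit.

| Coefficients | 330 MeV criterion | A, $f\ge0.3$ | A, $f\ge0.75$ | C, $f\ge0.3$ | C, $f\ge0.75$ |
|---|---|---|---|---|---|
| any $c_s,c_s'\in[-1,1]$ | 183 | 61 | 85 | 39 | 57 |
| $c_s=c_s'=1$, $c_5'=0$ | 183 | 53 | 85 | 29 | 49 |
| $c_s=1$, $c_s'=2$, $c_5'=0$ | 275 | 80 | 127 | 43 | 73 |
| $c_s=c_5'=1$, $c_s'=0$ | 92 | no limit | no limit | no limit | no limit |

The last three rows correspond to the cases left incomplete in Ref. [5].

**The case $c_s=c_s'=1$.** The tree-level spin-dependent coupling vanishes here. The loop formulas of Ref. [5] give a cross section of about $9\times10^{-46}\ \mathrm{cm}^2$. With the threshold cross section $\sigma_{\rm th}=1.4\times10^{-44}\ \mathrm{cm}^2$ used there, elastic scattering yields only $f\simeq0.07$.

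For the benchmark values $c_5=0$ and $2$, the same reference gives a spin-independent cross section of $3.2\times10^{-44}\,(\mathrm{TeV}/\Lambda)^2\ \mathrm{cm}^2$. The LZ limit, about $3\times10^{-47}\ \mathrm{cm}^2$ at $M=1$ TeV [18], then requires $\Lambda\gtrsim32$ TeV. Star C thus has $f\ge0.3$ over the entire allowed range of $\Lambda$.

**The cancellation region, $c_s=1$ and $c_s'=2$.** At $M=1$ TeV, the formulas of Ref. [5] give the spin-dependent neutron coupling

$$
a_n\simeq8.4\times10^{-10}\ \mathrm{GeV}^{-2}-\frac{0.0775}{M\Lambda},
$$

which vanishes at $\Lambda\simeq92$ TeV. This is the region that had to be excepted from the heating prediction. For $c_5'=0$ the charged splitting there is at most 0.86 GeV. We find $f\ge0.3$ in star A and $f\ge0.75$ in star C.

**The summary benchmark, $c_s=c_5'=1$ and $c_s'=0$.** Here $\Delta M_\pm=\Delta M_{\rm EW}$, which is just above 330 MeV and well below our thresholds. All three stars have $f\ge0.75$ wherever Eq. (7) applies, so the window from 40 to 90 TeV closes.

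#### 4.4.3 Evolution after capture

Equation (1) presumes that the captured particles annihilate inside the star. Inelastic scattering eventually stops as an orbit shrinks, and annihilation can occur outside if elastic scattering is too weak [7]. We check this with an order-of-magnitude estimate. The bounds on $f$ do not depend on it.

Suppose that each collision adds 0.1 GeV to the binding energy of a 1 TeV particle. After $N$ collisions its Kepler period is about $15\,N^{-3/2}$ s. Summing over $N$ gives a sinking time of about $50\ \mathrm s\times\sigma_{\rm th}/\sigma_{\rm el}$, where $\sigma_{\rm el}$ is the elastic cross section. This is roughly two years even for $\sigma_{\rm el}=10^{-50}\ \mathrm{cm}^2$.

Annihilation is much slower. For the stellar volume $V\sim6\times10^{18}\ \mathrm{cm}^3$, a local capture rate $\dot N\sim4\times10^{22}\ \mathrm s^{-1}$ and $\langle\sigma v\rangle\sim10^{-25}\ \mathrm{cm}^3/\mathrm s$, it takes $(V/\dot N\langle\sigma v\rangle)^{1/2}\sim10^3$ years. The particles therefore sink before they annihilate. This remains true where $a_n=0$, because the proton coupling does not cancel there.

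## 5 Conclusion and discussion

We have shown that inelastic capture of heavy DM in a NS core is governed by the Fermi momenta and the local Lorentz factor. The threshold is at least $\gamma[\mu+v(p_i+p_f)]$, and Eqs. (2) and (17) bound the captured fraction below that threshold.

A $1.4\,M_\odot$ star reaches at least 74% of the maximal DM heating temperature for splittings up to about 1.0 GeV. A $2\,M_\odot$ star does so up to about 1.6 GeV. Earlier calculations gave kinematic limits of about 0.3 GeV for typical stars and 0.67 GeV for the heaviest ones. For the doublet, the new reach covers both the 40–90 TeV window and the cancellation point of Ref. [5].

These statements rest on different assumptions. Equation (9) needs only degenerate nucleons in beta equilibrium. Equation (11) adds hydrostatic equilibrium and an energy density that does not increase outward. The numerical bounds on $f$ also use the profile (4) and mean-field currents with vacuum form factors. Cores dominated by hyperons or quarks would need a separate calculation. As in Ref. [5], observing the signal requires that other heat sources in old stars be small.

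Our bounds do not cover every choice of Wilson coefficients. If both splittings exceed the threshold (10), capture must proceed through elastic scattering or through processes involving several nucleons. The latter can absorb more momentum than a single nucleon and may extend the reach further, but their rates depend on short-range nuclear correlations and we have not included them.
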